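\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=magenta]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sp}{\mathcal{S}'}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ve}{\varepsilon}
\newcommand{\bes}{\dot B^{s_p}_{p,q}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Critical Besov norms and a weighted energy]{Blow-up of critical Besov norms for Navier-Stokes\\ by a weighted energy inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

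\begin{abstract}
Gallagher, Koch and Planchon proved that a strong solution of the Navier-Stokes equations cannot stay bounded in $\dot B^{-1+3/p}_{p,q}(\R^3)$, $3<p,q<\infty$, up to a finite blow-up time. We give a short proof of this theorem for the whole range of exponents. It rests on one differential inequality, obtained by weighting the energy with the backward heat flow of $|x|^{-\gamma}$, where $2<\gamma<3$. This inequality bounds the energy at all small scales, and it also converts small energy into a pointwise bound. The linear uniqueness theorems of Escauriaza, Seregin and \v Sver\'ak then finish the proof. We use no profile decomposition, no splitting of the data, no weak solutions and no partial regularity theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Critical norms and the blow-up question}
The velocity $u$ and pressure $\pi$ of a viscous incompressible fluid filling $\R^3$ obey
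$$
{\rm (NS)}\qquad \partial_t u-\Delta u+(u\cdot\nabla)u+\nabla\pi=0\,,\qquad \dv u=0\,,\qquad u_{|t=0}=u_0\,.
$$
If $u$ is a solution then so is $\lambda u(\lambda x,\lambda^2t)$, and a space of data is called critical when this rescaling does not affect its norm. With $s_p:=-1+3/p$, examples are
$$
\dot H^{1/2}(\R^3)\hookrightarrow L^3(\R^3)\hookrightarrow \bes(\R^3)\qquad (3<p,q<\infty)\,.
$$
In each of these spaces a divergence-free datum generates a strong solution on a maximal interval $[0,T^*)$. It solves the integral equation
\begin{equation}\label{duhamel}
u(t)=e^{t\Delta}u_0-\int_0^te^{(t-t')\Delta}\,\PP\dv(u\otimes u)(t')\,dt'\,,
\end{equation}
where $\PP$ is the Leray projector. Local theory leaves the following point open.

\medskip\noindent
{\bf Question:} if $T^*<\infty$, is the critical norm of $u(t)$ unbounded on $[0,T^*)$?

\medskip\noindent
For the subcritical norms $L^p$, $p>3$, the corresponding fact goes back to Leray \cite{Leray}. Escauriaza, Seregin and \v Sver\'ak \cite{ESS} answered the question positively in $L^3$. They magnify the singularity, observe that the limit vanishes at the final time, and apply backward uniqueness to its vorticity. After a partial result of Chemin and Planchon \cite{CP}, the Besov case was settled by Gallagher, Koch and Planchon \cite{GKP}. Their proof builds a minimal blow-up solution from a profile decomposition and gains regularity through an iterated expansion of the solution.

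Two other routes have since been found. Albritton \cite{Al} splits the data into a finite energy part and a subcritical part and develops a class of weak solutions adapted to this splitting; see also Albritton and Barker \cite{AB}. He obtains the stronger conclusion that the norm tends to infinity. Wang and Zhang \cite{WZ} prove a generalization in which only one component of $u$ needs the Besov bound. Theirs is the shortest earlier proof we know, and the closest to ours. They use the embedding into $\mathrm{BMO}^{-1}$, a local decomposition of the pressure and an iteration over scales to bound the scaled local energies, and then magnify the solution to a suitable weak solution. Seregin and Zhou \cite{SZ} obtained the same energy bounds from a bound in $\dot B^{-1}_{\infty,\infty}$. The proofs in \cite{GKP,Al,AB,WZ} all depend on the $\ve$-regularity theory of Caffarelli, Kohn and Nirenberg \cite{CKN}.

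Here we prove the theorem of \cite{GKP} with a single ordinary differential inequality in place of both the iteration over scales and the $\ve$-regularity theory. We do not address the refinements in \cite{Al,AB,WZ}.

\subsection{Besov spaces, strong solutions and the main theorem}

\begin{definition}
Fix $\phi\in\mathcal S(\R^3)$ with $\widehat\phi=1$ for $|\xi|\le1$ and $\widehat\phi=0$ for $|\xi|\geq2$. Put $S_jf:=2^{3j}\phi(2^j\cdot)*f$ and $\Delta_j:=S_{j+1}-S_j$. For $3<p,q<\infty$, the space $\bes$ consists of those $f\in\Sp$ for which $f=\sum_{j\in\Z}\Delta_jf$ in $\Sp$ and
$$
\|f\|_{\bes}:=\big\|\,2^{js_p}\|\Delta_jf\|_{L^p}\big\|_{\ell^q(\Z)}<\infty\,.
$$
\end{definition}

\noindent
The map $f\mapsto\lambda f(x_0+\lambda\,\cdot)$ preserves this norm when $\lambda$ is a power of $2$, and preserves it up to a uniform constant for all $\lambda>0$.

As in \cite{GKP}, the strong solution with divergence-free datum $u_0\in\bes$ is the unique solution of \eqref{duhamel} such that
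\begin{equation}\label{class}
\Big(2^{js_p}\big(\|\Delta_ju\|_{L^\infty(0,T;L^p)}+4^j\|\Delta_ju\|_{L^1(0,T;L^p)}\big)\Big)_{j\in\Z}\in\ell^q
\end{equation}
for all $T<T^*$, where $T^*$ is maximal. It belongs to $C([0,T^*);\bes)$; see \cite{GIP} or \cite[Section 4]{Al}. We need two standard properties of this solution, whose derivation is recalled in Appendix \ref{applocal}.
\begin{itemize}
\item[(L1)] For every $k\ge0$ we have $\nabla^ku\in C((0,T^*);L^p\cap L^\infty)$. Thus $u$ is a smooth solution of (NS) for $t>0$, with $\pi=\sum_{i,j}R_iR_j(u_iu_j)$, where the $R_i$ are the Riesz transforms.
\item[(L2)] If $T^*<\infty$, then $u$ is unbounded on $\R^3\times[T^*/2,T^*)$.
\end{itemize}

\begin{thm}[Gallagher, Koch and Planchon]\label{main}
Let $3<p,q<\infty$, let $u_0\in\bes$ be divergence free, and let $u$ be the associated strong solution. If its maximal time $T^*$ is finite, then
$$
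\limsup_{t\to T^*}\|u(t)\|_{\bes}=\infty\,.
$$
\end{thm}

Our proof tests the energy identity against the weight $e^{(t_0-t)\Delta}|x-x_0|^{-\gamma}$. In self-similar variables the weighted energy $\cE$ and dissipation $\cD$ then satisfy
$$
\cE'+(1+2\eta)\cE+\cD\le C\min(1,\cE)^3\,,\qquad \eta>0\,,
$$
as long as the Besov norm is bounded. Since the right side is bounded, so is $\cE$. Since it is cubic near zero, a small $\cE$ decays, and the decay is fast enough for one application of \eqref{duhamel} to bound $|u(x_0,t_0)|$. These estimates concern smooth solutions only. Beyond local theory and textbook analysis, we import just the two linear uniqueness theorems of \cite{ESS}, which the earlier proofs use as well.

Several ideas come from elsewhere. The overall scheme is that of \cite{ESS}. The observation that a critical bound of negative order controls scaled energies is in \cite{WZ,SZ}, and \cite{WZ} also obtains decay at spatial infinity by separating high and low frequencies. As in \cite{SZ} we use the refined Sobolev inequality of \cite{GMO}, which we prove by Hedberg's pointwise argument \cite{He}. Handling the pressure in an energy estimate by Muckenhoupt power weights follows Fern\'andez-Dalgo and Lemari\'e-Rieusset \cite{FL}. Backward caloric test functions are used in \cite{CKN}, and criteria involving small energy at one time appear in \cite{CKN,KMT}. Our choice of scales by pigeonholing is in the spirit of Tao's quantitative proof in $L^3$ \cite{Tao}, which also works with smooth solutions only. What we believe to be new is the inequality above and its use for both purposes at once.

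Section \ref{secproof} proves Theorem \ref{main} from two weighted energy estimates, stated as Theorem \ref{energy}. These are established in Section \ref{secenergy}. Appendix \ref{appvort} contains the facts we need about the vorticity equation, and Appendix \ref{applocal} those about local theory.

\section{Proof of the main theorem}\label{secproof}

\subsection{The three steps}
Suppose that Theorem \ref{main} fails. Move the origin of time to $T^*/2$ and put $T:=T^*/2$. We obtain a solution $u$ on $[0,T)$ which has the regularity (L1) up to and including $t=0$, and which satisfies
\begin{equation}\label{hyp}
M:=\sup_{0\le t<T}\|u(t)\|_{\bes}<\infty\,,\qquad \sup_{\R^3\times[0,T)}|u|=\infty\,.
\end{equation}
This solution is fixed in Sections \ref{secproof} and \ref{secenergy}. Constants, including those implicit in $\lesssim$ and $\sim$, may depend on $p$, $q$, $M$, $T$ and $\|u(0)\|_{L^p}$. They do not depend on points, times or scales.

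By a \emph{rescaled sequence} we mean a sequence of solutions
$$
u_n(x,t):=\lambda_nu(x_n+\lambda_nx,\,t_n+\lambda_n^2t)\,,\qquad (x,t)\in\R^3\times[-4,0]\,,
$$
where $x_n\in\R^3$, $\lambda_n=2^{-k_n}$ with $k_n\in\mathbb N$, and $4\lambda_n^2\le t_n<T$. Note that $\|u_n(t)\|_{\bes}\le M$. We say that the sequence \emph{has limit} $v$ if $u_n(t)\to v(t)$ in $\Sp$ for every $t\in[-4,0]$. The next three propositions are incompatible, so together they prove Theorem \ref{main}.

\begin{prop}[A limit which vanishes at the final time]\label{step1}
There is a rescaled sequence with a limit $v$ such that $v(0)=0$ and $|u_n(0,0)|\to\infty$.
\end{prop}

\begin{prop}[No vorticity far away]\label{step2}
If a rescaled sequence has limit $v$ and $v(0)=0$, then there is $R>0$ such that $\curl v(t)=0$ in $\{|x|>R\}$ for all $t\in[-1,0]$.
\end{prop}

\begin{prop}[Rigidity]\label{step3}
If a rescaled sequence has limit $v$, and for some $R>0$ we have $\curl v(t)=0$ in $\{|x|>R\}$ for all $t\in[-1,0]$, then $\liminf_{n}|u_n(0,0)|<\infty$.
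\end{prop}

\subsection{Weighted energies}
Write $\jp x:=1+|x|$ and define
$$
\gamma:=3-\frac3p\in(2,3)\,,\qquad W:=e^{\Delta}|x|^{-\gamma}\,,\qquad \|f\|_{m,W}:=\Big(\int_{\R^3}|f|^mW\,dx\Big)^{1/m}.
$$
The function $|x|^{-\gamma}$ is the sum of a compactly supported integrable function and a smooth function whose derivatives of order $k$ are $O(\jp x^{-\gamma-k})$. This gives the upper bounds in
\begin{equation}\label{W}
W\sim\jp x^{-\gamma}\,,\qquad |\nabla^kW|\lesssim\jp x^{-\gamma-k}\quad(k=1,2)\,,
\end{equation}
and the lower bound follows by restricting the convolution to $B(x,1)$. The weight has two further properties.
\begin{itemize}
\item[(W1)] Since $\gamma>3-6/p$, it belongs to $L^{p/(p-2)}$, the dual of $L^{p/2}$. In particular $\|f\|_{2,W}\lesssim\|f\|_{L^p}$.
\item[(W2)] Since $0<\gamma<3$, it is a Muckenhoupt weight. The Hardy-Littlewood maximal operator $\cM$ and the Riesz transforms are therefore bounded on $L^m(W\,dx)$ for $1<m<\infty$; see \cite[Chapter V]{St} or \cite[Lemmas 1 and 2]{FL}.
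\end{itemize}

Given $x\in\R^3$, $0\le t<T$ and $r>0$, let $U(y):=ru(x+ry,t)$ and define the energy and dissipation at scale $r$ by
\begin{equation}\label{defE}
\begin{aligned}
E(x,t,r)&:=\|U\|_{2,W}^2=\frac1r\int|u(y,t)|^2\,W\Big(\frac{y-x}r\Big)dy\,,\\
D(x,t,r)&:=\|\nabla U\|_{2,W}^2=r\int|\nabla u(y,t)|^2\,W\Big(\frac{y-x}r\Big)dy\,.
\end{aligned}
\end{equation}
If $|x'-x|\le r$ and $r/3\le r'\le3r$, then \eqref{W} shows that
\begin{equation}\label{compare}
E(x',t,r')\sim E(x,t,r)\,,\qquad D(x',t,r')\sim D(x,t,r)\,.
\end{equation}
The following result is our main tool. It is proved in Section \ref{secenergy}.

\begin{thm}[Weighted energy estimates]\label{energy}
There are $K,\ve>0$ such that the following hold for all $x\in\R^3$, $0\le t<T$ and $0<r\le1$.
\begin{itemize}
\item[(i)] $E(x,t,r)\le K$. If $t\ge4r^2$, then also $r^{-2}\int_{t-4r^2}^tD(x,t',r)\,dt'\le K$.
\item[(ii)] If $E(x,t,r)\le\ve$, then $|u(x',t')|\le K/r$ whenever $|x'-x|\le r$, $t'<T$ and $r^2/4\le t'-t\le4r^2$.
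\end{itemize}
\end{thm}

For a rescaled sequence, let $E_n$ and $D_n$ be the quantities \eqref{defE} formed with $u_n$. By scaling, part (ii) applies to $u_n$ on $[-4,0]$ with the same constants, and part (i) gives
\begin{equation}\label{boundn}
\sup_{-4\le t\le0}E_n(x,t,1)\le K\,,\qquad\int_{-4}^0D_n(x,t,1)\,dt\le K\qquad\text{for all }x\in\R^3.
\end{equation}

\begin{lemma}\label{interp}
Let $f\in\bes\cap W^{1,p}(\R^3)$ be smooth. Then, for all $j\in\Z$,
$$
\|f-S_jf\|_{2,W}\lesssim2^{-j}\|\nabla f\|_{2,W}\qquad\text{and}\qquad\|f\|_{4,W}^2\lesssim\|f\|_{\bes}\|\nabla f\|_{2,W}\,.
$$
\end{lemma}

\begin{proof}
The symbol of $\Delta_0$ vanishes near the origin, so $\Delta_if=2^{-i}\,2^{3i}\psi(2^i\cdot)*\nabla f$ for a fixed vector-valued Schwartz function $\psi$. Hence $|\Delta_if|\lesssim2^{-i}\cM(\nabla f)$. Summing over $i\ge j$ and using (W2) gives the first estimate. With $A:=\|f\|_{\bes}$, Bernstein's inequality also gives $|\Delta_if|\lesssim2^iA$. Thus, at every point,
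$$
|f|\lesssim\sum_{i\in\Z}\min\big(2^iA,\,2^{-i}\cM(\nabla f)\big)\lesssim\big(A\,\cM(\nabla f)\big)^{1/2},
$$
and (W2) gives the second estimate.
\end{proof}

The first estimate allows us to control $E_n$ by the low frequencies of the limit.

\begin{lemma}\label{limit}
Let a rescaled sequence have limit $v$. Then $\|S_jv(t)\|_{L^p}\lesssim2^{-js_p}$. Moreover there is a constant $C_1$ such that, for all $x\in\R^3$, $j\in\Z$ and intervals $J\subset[-4,0]$,
\begin{equation}\label{limsup}
\limsup_{n\to\infty}\int_JE_n(x,t,1)\,dt\le C_14^{-j}+2\int_J\int|S_jv(x+y,t)|^2\,W(y)\,dy\,dt\,.
\end{equation}
\end{lemma}

\begin{proof}
With $u_n$ in place of $v$ and without the upper limit, \eqref{limsup} follows from Lemma \ref{interp} and \eqref{boundn}. Since $s_p<0$, we have $\|S_ju_n(t)\|_{L^p}\le\sum_{i<j}M2^{-is_p}\lesssim2^{-js_p}$. Also $S_ju_n(t)\to S_jv(t)$ pointwise, so Fatou's lemma gives the bound on $S_jv$. The functions $|S_ju_n(t)|^2$ converge pointwise and are bounded in $L^{p/2}$, so they converge weakly in $L^{p/2}$. By (W1) the inner integrals converge for each $t$, and they are uniformly bounded. Dominated convergence in $t$ completes the proof.
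\end{proof}

\subsection{[Step 1] A limit which vanishes at the final time}
We prove Proposition \ref{step1}. By \eqref{hyp} there are points with $|u(x_n,t_n)|\ge8^n$, and (L1) forces $t_n\to T$. Put $c_{n,j}:=2^{js_p}\|\Delta_ju(t_n)\|_{L^p}$. Since $q<\infty$,
$$
\sum_{k=n+1}^{2n}\ \sum_{j\in\Z}2^{-|j|}c_{n,j+k}^q\le3M^q.
$$
Choose $k_n\in(n,2n]$ for which the inner sum is at most $3M^q/n$. For large $n$ this defines a rescaled sequence, and $|u_n(0,0)|\ge2^n$. For each fixed $j$, the quantity
$$
\|\Delta_ju_n(0)\|_{L^p}=2^{-js_p}c_{n,j+k_n}
$$
tends to zero and is at most $M2^{-js_p}$. Summing over $j<i$ by dominated convergence, we get
\begin{equation}\label{final}
S_iu_n(0)\to0\quad\text{in }L^p\text{ for every }i\in\Z\,.
\end{equation}

By \eqref{boundn}, $u_n(t)$ is bounded in $L^2(W\,dx)$ uniformly in $n$ and $t$. For a vector field $\varphi\in C_c^\infty(\R^3)$,
$$
\frac d{dt}\int u_n\cdot\varphi\,dx=\int\big(u_n\cdot\Delta\varphi+u_n\otimes u_n:\nabla\PP\varphi\big)\,dx\,.
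$$
The third derivatives of the Newtonian potential decay like $|x|^{-4}$, so $|\nabla\PP\varphi|\le C_\varphi W$, and the right side is bounded uniformly in $n$ and $t$. Apply Ascoli's theorem and a diagonal extraction to a countable family of such $\varphi$ which is dense in $L^2(W^{-1}dx)$. Along a subsequence, $u_n(t)$ then converges weakly in $L^2(W\,dx)$, hence in $\Sp$, for every $t\in[-4,0]$. Call the limit $v(t)$. By \eqref{final} we have $S_iv(0)=0$ for all $i$, so $v(0)=0$. \qed

\subsection{[Step 2] No vorticity far away}
We prove Proposition \ref{step2}. Fix $j$ with $C_14^{-j}<\ve/2$. As a function of $x$, the inner integral in \eqref{limsup} is the convolution of a function in $L^{p/2}$ with one in $L^{p/(p-2)}$. Both exponents are finite, so it tends to zero as $|x|\to\infty$ for each $t$. It is also bounded uniformly in $(x,t)$. By dominated convergence there is $R>0$ such that
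$$
\limsup_{n\to\infty}\int_{-4}^{-3}E_n(x,t,1)\,dt<\ve\qquad\text{whenever }|x|>R\,.
$$
Fix such an $x$. For each large $n$ there is $t\in[-4,-3]$ with $E_n(x,t,1)\le\ve$, and Theorem \ref{energy}(ii) gives $|u_n|\le K$ on $B(x,1)\times[-2,0]$.

By Lemma \ref{serrin}, the vorticity $\omega:=\curl v$ satisfies the parabolic inequality \eqref{parab} on $B(x,\frac12)\times[-1,0]$, with a constant independent of $x$. It therefore satisfies \eqref{parab} on $\{|x|>R\}\times[-1,0]$. Since $\omega(0)=0$, Theorem \ref{ess}(a) shows that $\omega$ vanishes on $\{x\cdot e>R\}\times[-1,0]$ for every unit vector $e$. These half-spaces cover $\{|x|>R\}$. \qed

\subsection{[Step 3] Rigidity}
We prove Proposition \ref{step3}. We first find a time interval on which the $u_n$ are uniformly bounded in a large ball. By \eqref{boundn} there are times $\sigma_n\in[-1,-\frac12]$ with $D_n(0,\sigma_n,1)\le2K$. Passing to a subsequence, assume that $\sigma_n\to\sigma$. By \eqref{W} and \eqref{boundn}, the functions $g_n:=W^{1/2}u_n(\sigma_n)$ are bounded in $H^1(\R^3)$.

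Let $|x|\le10R$ and $0<r\le1$. Using $\gamma>2$, and treating $|y-x|\le1$ and $|y-x|>1$ separately, we see that
$$
\frac1rW\Big(\frac{y-x}r\Big)\sim\frac{r^{\gamma-1}}{(r+|y-x|)^\gamma}\le C_R\,r\Big(1+\frac1{|y-x|^2}\Big)W(y)\,.
$$
Hardy's inequality then gives $E_n(x,\sigma_n,r)\lesssim C_R\,r\|g_n\|_{H^1}^2$. We may thus fix $r\le\frac14$ so that $E_n(x,\sigma_n,r)\le\ve$ for all $n$ and all $|x|\le10R$. By Theorem \ref{energy}(ii), for large $n$,
$$
|u_n|\le K/r\quad\text{on }B(0,10R)\times[\sigma+r^2,\sigma+3r^2]\,.
$$

Put $J:=[\sigma+2r^2,\sigma+3r^2]\subset[-1,-\frac14]$ and pick $x_*$ with $|x_*|=2R$. By Lemma \ref{serrin}, $\omega=\curl v$ satisfies \eqref{parab} on $B(x_*,4R)\times J$. It vanishes on $B(x_*,R)\times J$ by hypothesis, hence on $B(x_*,4R)\times J$ by Theorem \ref{ess}(b). This ball contains $\{|x|\le R\}$, so $\curl v(t)=0$ in all of $\R^3$ for $t\in J$.

For these $t$ we also have $\dv v(t)=0$. Hence $S_jv(t)$ is harmonic, and since it lies in $L^p$ it is zero. Letting $j\to\infty$ in \eqref{limsup}, we find $\int_JE_n(0,t,1)\,dt\to0$. So for each large $n$ there is $t\in J$ with $E_n(0,t,1)\le\ve$. Since $\frac14\le-t\le1$, Theorem \ref{energy}(ii) yields $|u_n(0,0)|\le K$. \qed

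\medskip
It remains to prove Theorem \ref{energy}.

\section{The weighted energy estimates}\label{secenergy}

\subsection{A differential inequality}
Define $\eta\in(0,\frac13)$ by $\gamma=2+3\eta$.

\begin{prop}\label{ode}
There is a constant $C_0$ with the following property. Given $x_0\in\R^3$ and $t_0>0$, set
$$
\cE(s):=E(x_0,t_0-\rho^2,\rho)\,,\qquad\cD(s):=D(x_0,t_0-\rho^2,\rho)\,,\qquad\rho:=e^{-s}.
$$
Then, for all $s$ such that $0\le t_0-\rho^2<T$,
\begin{equation}\label{key}
\cE'+(1+2\eta)\cE+\cD\le C_0\min(1,\cE)^3.
\end{equation}
\end{prop}

\begin{proof}
Let $t=t_0-\rho^2$ and
$$
\Phi(x,t):=\rho^{-\gamma}W\Big(\frac{x-x_0}\rho\Big)=e^{(t_0-t)\Delta}|x-x_0|^{-\gamma}.
$$
Multiply (NS) by $2\Phi u$ and integrate. The integrations by parts are justified by (L1), \eqref{W} and (W1). Since $(\partial_t+\Delta)\Phi=0$, we get
$$
\frac d{dt}\int|u|^2\Phi\,dx+2\int|\nabla u|^2\Phi\,dx=\int(|u|^2+2\pi)\,u\cdot\nabla\Phi\,dx\,.
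$$
Put $U(y):=\rho u(x_0+\rho y,t)$ and $\Pi:=\sum R_iR_j(U_iU_j)$. The three integrals equal $\rho^{1-\gamma}\cE$, $\rho^{-1-\gamma}\cD$ and $\rho^{-1-\gamma}\cF$ respectively, where
$$
\cF:=\int(|U|^2+2\Pi)\,U\cdot\nabla W\,dy\,.
$$
As $dt/ds=2\rho^2$, the identity becomes
\begin{equation}\label{identity}
\cE'+(1+3\eta)\cE+4\cD=2\cF\,.
\end{equation}

By \eqref{W}, H\"older's inequality and (W2),
$$
|\cF|\lesssim\big\||U|^2+|\Pi|\big\|_{3/2,W}\,\|\jp y^{-1}U\|_{3,W}\lesssim\|U\|_{3,W}^2\,\|\jp y^{-1}U\|_{3,W}\,.
$$
Write $N:=\cE+\cD$. Since $\|U\|_{\bes}\lesssim M$, Lemma \ref{interp} gives $\|U\|_{4,W}\lesssim N^{1/4}$. Hence
$$
\|U\|_{3,W}^3\le\|U\|_{2,W}\|U\|_{4,W}^2\lesssim N\,.
$$
We estimate the remaining factor in two ways. First, $\jp y^{-12}W$ is integrable, so
$$
\|\jp y^{-1}U\|_{3,W}\lesssim\|U\|_{4,W}\lesssim N^{1/4}.
$$
Second, $\jp y^{-3}\lesssim W^{1/2}$, so the Gagliardo-Nirenberg inequality and $|\nabla W|\lesssim W$ give
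$$
\|\jp y^{-1}U\|_{3,W}\lesssim\|W^{1/2}U\|_{L^3}\lesssim\|W^{1/2}U\|_{L^2}^{1/2}\,\|\nabla(W^{1/2}U)\|_{L^2}^{1/2}\lesssim\cE^{1/4}N^{1/4}.
$$
Combining these bounds and using Young's inequality, we obtain
$$
2|\cF|\le CN^{11/12}\min(1,\cE)^{1/4}\le\eta N+C_0\min(1,\cE)^3.
$$
Inserting this in \eqref{identity} proves \eqref{key}.
\end{proof}

\subsection{Bounded energy: proof of Theorem \ref{energy}(i)}
Apply Proposition \ref{ode} with $x_0=x$ and $t_0=t+r^2\le T+1$, and let $\rho$ decrease from $\sqrt{t_0}$ to $r$. By (W1), the initial value of $\cE$ is
$$
E(x,0,\sqrt{t_0})\lesssim t_0^{1-3/p}\|u(0)\|_{L^p}^2\lesssim1\,.
$$
By \eqref{key} we have $\cE'+\cE+\cD\le C_0$. So $\cE$ never exceeds the larger of $C_0$ and its initial value. At $\rho=r$ this gives $E(x,t,r)\lesssim1$.

If $t\ge4r^2$, integrate the same inequality over the range $r\le\rho\le\sqrt5\,r$, which has length $\log\sqrt5$ in the variable $s$. We get $\int\cD\,ds\lesssim1$. On this range $t'=t_0-\rho^2$ runs through $[t-4r^2,t]$, with $ds\sim r^{-2}dt'$, and $\cD\sim D(x,t',r)$ by \eqref{compare}. This proves the second bound. \qed

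\subsection{Small energy: proof of Theorem \ref{energy}(ii)}
Apply Proposition \ref{ode} with $(x_0,t_0)=(x',t')$, and let $\rho$ decrease from $\rho_0:=\sqrt{t'-t}\in[r/2,2r]$ to $0$. Fix $\ve_0\in(0,1]$ with $C_0\ve_0^2\le\eta$. If $\ve$ is small enough, \eqref{compare} shows that the initial value $E(x',t,\rho_0)$ is less than $\ve_0$. As long as $\cE\le\ve_0$, inequality \eqref{key} gives $\cE'\le-(1+\eta)\cE$. Hence $\cE$ stays below $\ve_0$, and
\begin{equation}\label{decay}
E(x',t'-\rho^2,\rho)\le(\rho/\rho_0)^{1+\eta}\qquad\text{for }0<\rho\le\rho_0\,.
\end{equation}

Now use \eqref{duhamel} between the times $t$ and $t'$. By the Cauchy-Schwarz inequality, the linear term satisfies
$$
\big|e^{\rho_0^2\Delta}u(t)\big|(x')\lesssim\rho_0^{-1}E(x',t,\rho_0)^{1/2}\le\rho_0^{-1}.
$$
The kernel of $e^{\rho^2\Delta}\PP\dv$ is bounded by $C(\rho+|y|)^{-4}$ (Oseen's estimate, see \cite[Chapter 11]{LR}), hence by $C\rho^{-4}W(y/\rho)$. By \eqref{defE} and \eqref{decay}, the nonlinear term at $x'$ is therefore at most a constant times
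$$
\int_0^{\rho_0}\rho^{-3}E(x',t'-\rho^2,\rho)\,\rho\,d\rho\le\int_0^{\rho_0}\rho^{-2}\Big(\frac\rho{\rho_0}\Big)^{1+\eta}d\rho=\frac1{\eta\rho_0}\,.
$$
Thus $|u(x',t')|\lesssim1/r$. This completes the proof of Theorem \ref{energy}, and with it that of Theorem \ref{main}. \qed

\appendix

\section{Uniqueness and interior estimates for the vorticity}\label{appvort}

Let $\Omega\subset\R^3$ be open. We consider vector fields $\omega$ which are continuous on $\Omega\times[a,b]$ and which satisfy almost everywhere, for some constant $C$,
\begin{equation}\label{parab}
|\omega|+|\nabla\omega|+|\nabla^2\omega|+|\partial_t\omega|\le C\,,\qquad|\partial_t\omega-\Delta\omega|\le C(|\omega|+|\nabla\omega|)\,.
\end{equation}
Continuity is always understood to be part of \eqref{parab}. After reversing time, the following statements are special cases of Theorems 5.1 and 4.1 of \cite{ESS} respectively. For (b), the latter is applied at each time in $(a,b]$.

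\begin{thm}[\cite{ESS}]\label{ess}
Let $\omega$ satisfy \eqref{parab} on $\Omega\times[a,b]$, where $a<b$. Then $\omega\equiv0$ in each of the following cases.
\begin{itemize}
\item[(a)] {\rm(Backward uniqueness.)} $\Omega$ is a half-space and $\omega(\cdot,b)=0$.
\item[(b)] {\rm(Unique continuation.)} $\Omega$ is a ball and $\omega=0$ on $\Omega'\times[a,b]$ for some concentric ball $\Omega'$.
\end{itemize}
\end{thm}

The next lemma is a form of Serrin's interior estimate for bounded solutions \cite{Se}.

\begin{lemma}\label{serrin}
Let $\rho,\delta>0$, and let $u_n$ be smooth solutions of {\rm(NS)} with $|u_n|\le A$ on $B(x_0,2\rho)\times[a-\delta,b]$. Assume that $u_n(t)\to v(t)$ in distributions for each $t\in[a,b]$. Then $\omega=\curl v$ satisfies \eqref{parab} on $B(x_0,\rho)\times[a,b]$, with $C$ depending only on $A$, $\rho$, $\delta$ and $b-a$.
\end{lemma}

\begin{proof}
All cylinders below have final time $b$. Suppose that $u_n$ is bounded in $L^2_tH^k_x$ on a cylinder, as it is for $k=0$. Then so is $u_n\otimes u_n$, by the product estimate $\|f\otimes f\|_{H^k}\le C\|f\|_{L^\infty}\|f\|_{H^k}$. Let $\omega_n=\curl u_n$, and let $\chi$ be a cut-off which vanishes near the bottom and side of the cylinder. Then
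$$
(\partial_t-\Delta)(\chi\omega_n)=-\chi\curl\dv(u_n\otimes u_n)+(\partial_t\chi-\Delta\chi)\omega_n-2(\nabla\chi\cdot\nabla)\omega_n
$$
is bounded in $L^2_tH^{k-2}_x$. The energy estimate for the heat equation bounds $\chi\omega_n$ in $L^\infty_tH^{k-1}_x\cap L^2_tH^k_x$. Since $-\Delta u_n=\curl\omega_n$, interior elliptic estimates bound $u_n$ in $L^\infty_tH^k_x\cap L^2_tH^{k+1}_x$ on a slightly smaller cylinder.

After finitely many steps, $u_n(t)$ is bounded in $C^4(\overline{B(x_0,\rho)})$, uniformly for $t\in[a,b]$. It therefore converges to $v(t)$ in $C^3$ for each such $t$. By dominated convergence the vorticity equation, integrated in time, passes to the limit. So $\omega$ is Lipschitz and $\partial_t\omega-\Delta\omega=(\omega\cdot\nabla)v-(v\cdot\nabla)\omega$, which gives \eqref{parab}.
\end{proof}

\section{Local theory}\label{applocal}

For completeness we derive (L1) and (L2) from the classical subcritical theory (see \cite{Giga} and \cite[Chapter 15]{LR}), which we use in the following form. A divergence-free datum in the Sobolev space $W^{1,p}$, $3<p<\infty$, given at time $t_1$, generates a maximal solution $\tilde u\in C([t_1,\tilde T);W^{1,p})$ of the integral equation. All its space derivatives belong to $C((t_1,\tilde T);L^p)$. If $\tilde T<\infty$, it obeys Leray's lower bound
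\begin{equation}\label{leray}
\|\tilde u(t)\|_{L^p}\ge c\,(\tilde T-t)^{s_p/2}.
\end{equation}

Since $-1<s_p<0$, condition \eqref{class} implies that $u(t_1)\in W^{1,p}$ for almost every $t_1$. Start $\tilde u$ from such a value. As $W^{1,p}$ is an algebra, $\|\Delta_j\PP\dv(\tilde u\otimes\tilde u)\|_{L^p}\le C\min(2^j,1)$ on compact subintervals of $[t_1,\tilde T)$. This bound is summable against $2^{js_p}$. The estimate $\|e^{t\Delta}\Delta_jf\|_{L^p}\le Ce^{-c4^jt}\|\Delta_jf\|_{L^p}$ then shows that $u$, continued after $t_1$ by $\tilde u$, satisfies \eqref{class} for every $T<\tilde T$. By uniqueness, $\tilde T\le T^*$ and $\tilde u=u$ on $[t_1,\tilde T)$.

If $\tilde T<T^*$, then \eqref{class} provides $(c_j)\in\ell^q$ such that
$$
\int_{\tilde T-h}^{\tilde T}\|u(t)\|_{L^p}\,dt\le\sum_{j\in\Z}c_j2^{-js_p}\min(h,4^{-j})=o(h^{1+s_p/2})\qquad\text{as }h\to0\,,
$$
contradicting \eqref{leray}. So $\tilde T=T^*$. Since $t_1$ may be taken arbitrarily small, (L1) follows by Sobolev embedding.

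Finally, suppose that $T^*<\infty$ and that $|u|\le A$ for $t\ge T^*/2$. Then \eqref{duhamel} gives
$$
\|u(t)\|_{L^p}\le\|u(T^*/2)\|_{L^p}+CA\int_{T^*/2}^t(t-t')^{-1/2}\|u(t')\|_{L^p}\,dt'\,.
$$
By Gronwall's lemma $\|u(t)\|_{L^p}$ stays bounded up to $T^*$, contradicting \eqref{leray}. This proves (L2).

\end{document}
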